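\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\mk}{\Bbbk}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\calP}{\mathcal P}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\wh}{\widehat}

\title[Smooth Borel-stable subvarieties]{Smooth Borel-stable subvarieties\\
of multiple flag varieties\\ and lattices without crowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a Borel subgroup of $\GL_n$ over an algebraically closed field of
characteristic zero. We classify the smooth $B$-stable subvarieties of an
arbitrary product of flag varieties. They are finite in number, they are
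defined by inclusions, they are iterated Grassmann bundles, and they are
parametrized by finite lattices without crowns. As an application we obtain a
smoothness criterion for the closures of the upper triangular $B$-orbits inside
a nilpotent orbit of height 2.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $G=\GL(V)$, where $V$ is a vector space of dimension $n$ over an
algebraically closed field $\mk$ of characteristic zero, and let $B\subset G$
be the stabilizer of a complete flag
$\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_n$. By a
\emph{subvariety} we always mean a closed irreducible one.

When $B$ acts on a variety, one wants to know the orbits, their closure order,
and which closures are smooth. For the flag variety all three answers are
classical. For the nilpotent elements of height 2, the first two were given in
all types by Gandini, M\"oseneder Frajria and Papi \cite{GMP}. In both cases
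there are finitely many orbits.

On a product of flag varieties, instead, $B$ almost always has infinitely many
orbits \cite{MWZ}, and their classification is in general a wild problem. The
stable subvarieties also move in continuous families: consider the quadruples
of points of $\mathbb P^1$ with a given cross-ratio. We show that the third
question nevertheless has a complete answer, for orbit closures and for all
other stable subvarieties.

It is enough to consider a $B$-stable subvariety
$$
Y\subset\prod_{v\in S}\Gr(d_v,V),
$$
where $S$ is a finite set. Regard $\Lambda_0,\dots,\Lambda_n$ and the
coordinates $L_v$ ($v\in S$) as subspace-valued functions on $Y$. These
functions form a finite poset $\calP(Y)$, ordered by the inclusions that hold
identically on $Y$. We say that $Y$ is \emph{defined by inclusions} if it
contains every point satisfying these inclusions. We call $Y$ a
\emph{Grassmann tower} if, after repeated and constant coordinates are
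discarded, its points are obtained by choosing the $L_v$ one at a time, each as
an arbitrary $d_v$-dimensional subspace between two specified nested subspaces
taken from the $\Lambda_i$ and the earlier choices.

A \emph{crown} in a poset is a set of distinct elements $u_i,w_i$
($i\in\mZ/k\mZ$, $k\geq3$) whose only comparabilities are $u_i<w_i$ and
$u_{i+1}<w_i$.

\begin{main}[see Section \ref{sec:class}]\label{A}
For a $B$-stable subvariety $Y$ of a product of Grassmannians of $V$, the
following are equivalent:
\begin{itemize}
\item[i)] $Y$ is smooth;
\item[ii)] $Y$ is defined by inclusions, and $\calP(Y)$ is a lattice without
crowns;
\item[iii)] $Y$ is a Grassmann tower.
\end{itemize}
\end{main}

In particular, a product of flag varieties contains only finitely many smooth
$B$-stable subvarieties, and all of them are rational and defined over $\mZ$.
To list them, call \emph{marked lattice} a finite lattice $\calP$ with a
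strictly increasing function $d:\calP\to\{0,\dots,n\}$ and a distinguished
chain of $n+1$ elements. Let $h_{ab}$ be the number of connected components of
the comparability graph of $\{v\in\calP\mid a\leq d(v)<b\}$.

\begin{main}[see Section \ref{sec:class}]\label{B}
The map $Y\mapsto\calP(Y)$ is a bijection from the smooth $B$-stable
subvarieties of products of Grassmannians of $V$, without repeated or constant
coordinates and up to permutation of the factors, onto the isomorphism classes
of marked lattices without crowns. Moreover
$\dim Y=\sum_{1\leq a<b\leq n}(h_{ab}-1)$, and the Poincar\'e polynomial of $Y$
(with $q$ in degree 2) is
$$
\prod_{1\leq a<b\leq n}
\Big(\frac{1-q^{b-a+1}}{1-q^{b-a}}\Big)^{h_{ab}-1}.
$$
\end{main}

The part of the argument that produces the equations also works for the loop
group, and this brings us back to nilpotent elements.

\begin{main}[see Theorem \ref{thm:nil} and Corollary \ref{cor:ht2}]\label{C}
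Let $\eta\in\mathfrak{gl}(V)$ be nilpotent, with $r$ Jordan blocks whose sizes
differ by at most one. Let $C$ be a subvariety of the variety of $\eta$-stable
complete flags $F_\bullet$, stable under the normalizer of $\mk\eta$ in $G$. If
$C$ is smooth, then it is defined by conditions of the form
$$
\eta^kF_j\subset F_i\qquad\text{and}\qquad
\dim(F_j\cap\eta^{-k}F_i)\geq i+kr.
$$
\end{main}

The hypothesis on $\eta$ holds whenever $\eta^2=0$. Together with the dimension
formula of \cite{GMP}, the proof gives a combinatorial test for the smoothness
of the closure of $B\eta$ in $G\eta$, for all upper triangular $\eta$ of
height 2.

The proof of Theorem \ref{A} has two parts. First we show that a minimal
equation of $Y$ which does not follow from inclusions would violate projective
invariance. Then we observe that the local equations of $Y$ can be solved in
matrices of any size, so that $Y$ remains smooth when all dimensions are
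multiplied by a constant. This makes enough room to detect a crown on the
tangent spaces at torus fixed points. Testing smoothness on matrix solutions is
an idea from noncommutative geometry, see \cite{KoR}.

When $Y$ lies in a single flag variety it is a Schubert variety. In that case
smoothness was characterized by Lakshmibai and Sandhya \cite{LS}, the bundle
structure is due to Ryan \cite{R} and Wolper \cite{W}, and the description by
inclusions to Gasharov and Reiner \cite{GR}. We do not use these results.
Richmond and Slofstra \cite{RS} treat Schubert varieties of the other finite
types. Grassmann towers in products of Grassmannians include the
Bott--Samelson varieties and the resolutions of Zelevinsky \cite{Z}, Magyar
\cite{M} and Smirnov \cite{S}. Theorem \ref{A} says that this kind of
construction is the only source of smooth examples. The product in
Theorem \ref{B} has the form of the formula of Akyildiz and Carrell \cite{AC}.

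Singularities of $B$-orbit closures of height 2 were studied by Bender and
Perrin \cite{BP}. For the irreducible components of the Springer fibers with
$\eta^2=0$, smoothness criteria and bundle structures are given in
\cite{F,FM,FMS,Cu}. Our results concern only the general linear group, and in
Theorem \ref{C} we do not claim a bundle structure.

Section 1 fixes the notation. Sections 2 and 3 contain the two parts of the
argument described above. In Section 4 we deduce Theorems \ref{A} and \ref{B},
and in Section 5 we prove Theorem \ref{C}.

\section{Notation and preliminaries.}

If $E$ is a finite preordered set, $\calH(E)$ denotes the space of functions
$E\to\mk$ that take equal values on comparable elements. Its dimension $h(E)$
is the number of connected components of $E$.

An element of a finite lattice is \emph{doubly irreducible} if it has at most
one upper cover and at most one lower cover. Removing it leaves a sublattice.
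By a theorem of Kelly and Rival \cite{KR}, a finite lattice without crowns has
a doubly irreducible element. We need the following standard consequence.

\begin{lemma}\label{lem:KR}
A finite lattice $\calP$ without crowns which is not a chain has two
incomparable doubly irreducible elements.
\end{lemma}

\begin{proof}
Let $x$ be doubly irreducible and set $\calP'=\calP\smallsetminus\{x\}$. A
doubly irreducible element of $\calP'$ remains so in $\calP$, unless it is an
upper or lower cover of $x$. If $\calP'$ is a chain, take $x$ and any element
incomparable with it. Otherwise, by induction, $\calP'$ has incomparable doubly
irreducible elements $y,z$. If neither is a cover of $x$, take $y,z$. If $y$ is
a cover of $x$, then $z$ is incomparable with $x$, and we take $x,z$.
\end{proof}

Choose a basis of $V$ with $\Lambda_i=\langle e_1,\dots,e_i\rangle$. Let $T$ be
the diagonal torus, with characters $\varepsilon_1,\dots,\varepsilon_n$, and
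let $E_{ab}$ be the matrix units. We assume $0<d_v<n$ for all $v\in S$, and put
$$
S_{ab}=\{v\in S\mid a\leq d_v<b\}.
$$

The point $z_0=(\Lambda_{d_v})_{v\in S}$ is the only $B$-fixed point of
$\prod\Gr(d_v,V)$, so it lies in every nonempty closed $B$-stable subset.
Applying this to the singular locus and to the irreducible components, we get:
\begin{equation}\label{eq:fixed}
\text{a closed $B$-stable subscheme smooth at $z_0$ is smooth and irreducible.}
\end{equation}

On the \emph{big cell}, $L_v$ has a basis $e_a+\sum_{b>d_v}x^v_{ab}e_b$, with
$a\leq d_v$. We write $Y^\circ$ for the intersection of $Y$ with the big cell.
The group acts on functions by $(g\varphi)(y)=\varphi(g^{-1}y)$, so that
$x^v_{ab}$ has weight $\varepsilon_a-\varepsilon_b$, and $\mathfrak{gl}(V)$
acts on the coordinate ring by derivations. Put $x_v=x^v_{d_v,d_v+1}$. If
$d_v=\alpha$, then
\begin{equation}\label{eq:sl2}
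E_{\alpha,\alpha+1}\,x_v=x_v^2,\qquad E_{\alpha+1,\alpha}\,x_v=-1.
\end{equation}
The weights of the coordinates are positive roots. Hence, if $Y$ is smooth and
$B$-stable, $\mk[Y^\circ]$ is the polynomial ring in any set of weight vectors
lifting a basis of the cotangent space at $z_0$.

Let $\preceq$ be a preorder on $S$ along which $d_v$ is weakly increasing, and
let $X$ be the closed subscheme defined by $L_v\subset L_w$ for $v\preceq w$.
Its equations on the big cell are
\begin{equation}\label{eq:incl}
x^v_{ab}=x^w_{ab}+\sum_{d_v<c\leq d_w}x^v_{ac}\,x^w_{cb}
\qquad(v\preceq w,\ a\leq d_v,\ b>d_w).
\end{equation}
At a $T$-fixed point $z\in X$, we call $U_a=\{v\mid e_a\in L_v\}$ the
\emph{color} of $e_a$. It is an upper set of $S$. A tangent vector at $z$ is a
family of maps $L_v\to V/L_v$ compatible with the inclusions. Its coefficients
from $e_a$ to $e_b$ form a function on $U_a\smallsetminus U_b$, and
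compatibility means that this function agrees on comparable elements. Thus
\begin{equation}\label{eq:tangent}
T_zX=\bigoplus_{a\neq b}\calH(U_a\smallsetminus U_b),
\qquad\text{in particular}\qquad
T_{z_0}X=\bigoplus_{a<b}\calH(S_{ab}),
\end{equation}
where the summand $(a,b)$ has weight $\varepsilon_b-\varepsilon_a$.

\section{The equations of a smooth stable subvariety.}

In this section and the next, $Y\subset\prod_{v\in S}\Gr(d_v,V)$ is a smooth
\emph{$G$-stable} subvariety. We write $v\preceq w$ if $L_v\subset L_w$ on all
of $Y$, and we let $X\supset Y$ be the scheme defined by this preorder.

For $a<b$, let $Y_{ab}$ be the set of points of $Y$ such that
$\Lambda_{a-1}\subset L_v\subset\Lambda_b$ for $v\in S_{ab}$ and
$L_v=\Lambda_{d_v}$ otherwise. We view it inside a product of Grassmannians of
$\Lambda_b/\Lambda_{a-1}$ indexed by $S_{ab}$.

\begin{lemma}\label{lem:levi}
The set $Y_{ab}$ is a smooth $\GL(\Lambda_b/\Lambda_{a-1})$-stable subvariety.
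For $v,w\in S_{ab}$, the inclusion $L_v\subset L_w$ holds on $Y_{ab}$ if and
only if $v\preceq w$.
\end{lemma}

\begin{proof}
Define a cocharacter by $\lambda(\tau)e_c=\tau^{k_c}e_c$, where
$k_1<\dots<k_a=\dots=k_b<\dots<k_n$. Then $Y_{ab}$ is open and closed in the
fixed locus $Y^\lambda$, hence smooth. It is clearly stable, and it is
irreducible by \eqref{eq:fixed}.

Suppose that $v\not\preceq w$. We may assume $i=d_v\leq j=d_w$. The image of
$Y$ in $\Gr(i,V)\times\Gr(j,V)$ is closed and $G$-stable, and contains a
non-nested pair. Hence it contains all pairs meeting in dimension $i-1$, among
them
$$
\big(\Lambda_{i-1}+\mk(e_i+e_{j+1}),\ \Lambda_j\big).
$$
Let $\varphi$ be the coefficient of $e_{j+1}$ in the image in $V/L_w$ of the
basis vector $e_i+\cdots$ of $L_v$. It is nonzero at the displayed pair. Since
$Y^\circ$ is dense in $Y$, there is $y\in Y^\circ$ with $\varphi(y)\neq0$. The
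weight $\varepsilon_i-\varepsilon_{j+1}$ of $\varphi$ is trivial on $\lambda$,
so $\varphi$ is also nonzero at $\lim_{\tau\to0}\lambda(\tau)y\in Y_{ab}$. At
this point $L_v\not\subset L_w$.
\end{proof}

\begin{theorem}\label{thm:incl}
We have $Y=X$ as schemes.
\end{theorem}

\begin{proof}
We discard repeated coordinates, so that $\preceq$ is a partial order. By
\eqref{eq:fixed} it suffices to prove that $T_{z_0}Y=T_{z_0}X$. We use
induction on $n$. By Lemma \ref{lem:levi} and \eqref{eq:tangent}, $T_{z_0}Y$
contains $\calH(S_{ab})$ for all $(a,b)\neq(1,n)$.

\emph{Step 1: $X$ is smooth.} Let $S_1,\dots,S_p$ be the connected components
of $S=S_{1n}$. Then $X=X_1\times\dots\times X_p$, and $G^p$ acts on $X$. Let
$D_i$ denote $E_{n1}$ acting on the $i$-th factor only. At $z_0$ the vector
fields $D_i$ span $\calH(S)$. Hence the action map $\mk^p\times Y\to X$ of the
corresponding root subgroups has surjective differential at $(0,z_0)$. Its
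source is smooth, so $X$ is smooth at $z_0$. Thus $X$ and all the $X_i$ are
smooth and irreducible.

Let $I$ be the ideal of $Y^\circ$ in the polynomial ring $\mk[X^\circ]$, and
put $\theta=\varepsilon_1-\varepsilon_n$. The conormal space of $Y$ in $X$ at
$z_0$ has only the weight $\theta$. So $I$ is generated by its weight space
$I_\theta$, a basis of which is part of a system of polynomial generators. For
$f\in I_\theta$, the function $m_i(f)=D_if$ has weight zero, hence is constant.
The map
$$
m=(m_1,\dots,m_p):I_\theta\longrightarrow\mk^p
$$
is injective, since it gives the differential of $f$ at $z_0$. Since $I$ is
stable under the diagonal action of $\mathfrak{gl}(V)$, the strictly lower
triangular matrices kill $I_\theta$. In particular $\sum_i m_i=0$. We assume
that $I_\theta\neq0$ and derive a contradiction.

If $n=2$, an element of $I_\theta$ has the form $\sum c_vx_v$. Fix a general
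$y\in Y$, so that its lines are distinct. The rational functions
$g\mapsto x_v(gy)$ on $G$ have distinct polar divisors, so
$\sum c_vx_v(gy)=0$ forces all $c_v$ to vanish. From now on let $n\geq3$.

\emph{Step 2: there are $0\neq f\in I_\theta$ and $\beta\in S$ with
$d_\beta=n-1$ such that}
\begin{equation}\label{eq:eigen}
E_{\alpha,\alpha+1}f=0\quad(1<\alpha<n-1),\qquad E_{n-1,n}f=x_\beta f.
\end{equation}
Fix $\alpha$ and put $E=E_{\alpha,\alpha+1}$. Distinct elements with
$d_v=\alpha$ are incomparable, so by \eqref{eq:tangent} the corresponding $x_v$
are algebraically independent. They span the weight space
$\varepsilon_\alpha-\varepsilon_{\alpha+1}$ of $\mk[X^\circ]$. Hence there are
endomorphisms $M_v$ of $I_\theta$ with
$$
Ef=\sum_{d_v=\alpha}x_v\,M_vf\qquad(f\in I_\theta).
$$
Note that $D_ix_v=0$ for reasons of weight. If $1<\alpha<n-1$, then
$[E,D_i]=0$. So $\sum_v x_v\,m_i(M_vf)=ED_if=0$ for all $i$, and all $M_v$
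vanish.

Let $\alpha=n-1$. Then $[E,[E,D_i]]=0$, whence $D_iE^2f=2ED_iEf$. By
\eqref{eq:sl2} this reads
$$
\sum_v x_v^2\,m_i(M_vf)+\sum_{v,w}x_vx_w\,m_i(M_wM_vf)
=2\sum_v x_v^2\,m_i(M_vf).
$$
Therefore $M_v^2=M_v$, and $M_vM_w=-M_wM_v$ for $v\neq w$. Anticommuting
idempotents are orthogonal. Finally $F=E_{n,n-1}$ kills $I_\theta$, so
$$
f=[E,F]f=-FEf=\sum_vM_vf.
$$
Thus some $M_\beta$ is nonzero, and any nonzero $f$ in its image satisfies
\eqref{eq:eigen}. We number the components so that $\beta\in S_1$.

\emph{Step 3: the form of $f$.} Let $H=\langle e_2,\dots,e_n\rangle$, and let
$\calL=V/L_\beta$, a line bundle on $X$. The class $\bar e_n$ trivializes
$\calL$ on $X^\circ$, and $\bar e_{n-1}=-x_\beta\bar e_n$. By \eqref{eq:eigen},
the rational section $\psi=f\bar e_n$ is killed by $E_{\alpha,\alpha+1}$ for
all $\alpha\geq2$. It is also killed by the strictly lower triangular matrices,
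and it has weight $\varepsilon_1$. Hence $\psi$ is semi-invariant under the
stabilizer $Q$ of $H$, and invariant under $\GL(H)$. It is therefore regular on
$$
X^+=QX^\circ=\{y\in X\mid L_v\not\subset H\text{ for all }v\}
=X_1^+\times\dots\times X_p^+,
$$
and it vanishes on $Y\cap X^+$.

Let $(\mk^*)^p$ act on $X^+$ by rescaling $e_1$ separately in each factor. This
action commutes with $\GL(H)$. A monomial of weight $\theta$ contains exactly
one variable of the form $x^v_{1b}$. So the weight decomposition of $\psi$ under
this torus is $\psi=\psi_1+\dots+\psi_p$, where $\psi_i$ collects the monomials
in which that variable has $v\in S_i$. Each $\psi_i$ is regular on $X^+$ and
$\GL(H)$-invariant.

The map $L_v\mapsto\mk e_1\oplus(L_v\cap H)$ retracts $X_j^+$ onto an
irreducible projective variety $X_j'$. On $X^+$ we have
$\calL=H/(L_\beta\cap H)$, and for $j\neq i$ the section $\psi_i$ depends on
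the $j$-th factor only through $X_j'$. Regular functions on $X_j'$ are
constant. Moreover $\Gamma(X_1',\calL)=H$, because $X_1'$ is a
$\GL(H)$-homogeneous bundle, with irreducible projective fibers, over the space
of hyperplanes of $H$. It follows that $\psi_1$ depends only on the first
factor, and that for $i\neq1$ the section $\psi_i$ is the class in $\calL$ of a
$\GL(H)$-equivariant map $A_i:X_i^+\to H$.

The $e_2$-coordinate of $A_i$ has weight $\varepsilon_1-\varepsilon_2$, so it
equals $\sum c_vx_v$, the sum over $v\in S_i$ with $d_v=1$. For such $v$ let
$l_v\in L_v$ be the vector with first coordinate 1. An equivariant map to $H$
whose $e_2$-coordinate vanishes is zero. Hence $A_i=\sum c_v(l_v-e_1)$, and
\begin{equation}\label{eq:psi}
\psi=\psi_1+\sum_{v\notin S_1,\ d_v=1}c_v\,(\bar l_v-\bar e_1).
\end{equation}
Applying $D_i$ gives $m_i(f)=-\sum_{v\in S_i}c_v$ for $i\neq1$. Since
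$m(f)\neq0$ and $\sum m_i(f)=0$, some coefficient $c_u$ in \eqref{eq:psi} is
nonzero.

\emph{Step 4: poles.} Fix a general $y=(L_v)\in Y$ and a generator $l$ of the
line $L_u$. The rational map $g\mapsto g^{-1}\psi(gy)$ from $G$ to $V/L_\beta$
is identically zero. Consider the irreducible divisor of $G$ defined by
$gL_u\subset H$. No $L_v$ with $v\neq u$ is contained in $L_u$, so at a general
point of this divisor $gL_v\not\subset H$ for all $v\neq u$. Thus all the terms
coming from \eqref{eq:psi} are regular there, except possibly
$c_u\,\bar l/e_1^*(gl)$. It follows that $\bar l=0$. This means $u\preceq\beta$,
which contradicts $u\notin S_1$.
\end{proof}

\section{The inclusion poset of a smooth stable subvariety.}

We keep the notation of Section 2 and assume that there are no repeated
coordinates. For $N\geq1$ let
$$
X^{(N)}\subset\prod_{v\in S}\Gr(Nd_v,\,V\otimes\mk^N)
$$
be the scheme defined by the same partial order $\preceq$.

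\begin{lemma}\label{lem:matrix}
The scheme $X^{(N)}$ is smooth for every $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:fixed}, applied to $\GL(V\otimes\mk^N)$, it is enough to consider
the point $(\Lambda_{d_v}\otimes\mk^N)$. Near it, $X^{(N)}$ is defined by the
equations \eqref{eq:incl}, in which the $x^v_{ab}$ are now $N\times N$
matrices. Their linear parts show that the tangent space has dimension
$N^2\dim X$.

By Theorem \ref{thm:incl}, $\mk[X^\circ]$ is a polynomial ring in a subset
$\Xi$ of the coordinates $x^v_{ab}$. Write every coordinate as a polynomial in
$\Xi$. A monomial of weight $\varepsilon_a-\varepsilon_b$ can be ordered in
exactly one way as $\xi_1\xi_2\cdots\xi_l$, where $\xi_j$ has weight
$\varepsilon_{c_{j-1}}-\varepsilon_{c_j}$ and $a=c_0<c_1<\dots<c_l=b$. With
this ordering, regard the polynomials as elements of the free associative
algebra on $\Xi$. The products in \eqref{eq:incl} respect the ordering, and
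distinct ordered words give distinct commutative monomials. Hence
\eqref{eq:incl} holds in the free algebra.

We may therefore substitute arbitrary matrices for the elements of $\Xi$. This
gives an affine space of dimension $N^2\dim X$ inside $X^{(N)}$ through the
given point, which is thus a smooth point.
\end{proof}

We now consider points of $X^{(N)}$ fixed by the diagonal torus of
$\GL(V\otimes\mk^N)$.

\begin{lemma}\label{lem:modular}
Let $z\in X^{(N)}$ be a fixed point at which two distinct basis vectors $e,e'$
have colors $U,U'$. Replacing these colors by $U\cup U'$ and $U\cap U'$ gives
another fixed point $z'\in X^{(N)}$. If a third basis vector $e''$ has color
$S\smallsetminus D$, then
$$
h(U\cap D)+h(U'\cap D)=h\big((U\cup U')\cap D\big)+h(U\cap U'\cap D).
$$
\end{lemma}

\begin{proof}
Apply to $z$ the transformation $e'\mapsto e'+\tau e$. The limit for
$\tau\to\infty$ is $z'$. The resulting curve is fixed pointwise by the subtorus
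on which $e$ and $e'$ have the same weight. By Lemma \ref{lem:matrix}, the
weight multiplicities of this subtorus on the tangent spaces are constant along
the curve. By \eqref{eq:tangent}, the two sides of the formula are the
multiplicities, at $z$ and at $z'$, of the weight of $e''$ minus the weight of
$e$.
\end{proof}

\begin{theorem}\label{thm:crown}
The poset obtained from $S$ by adding a least and a greatest element is a
lattice without crowns.
\end{theorem}

\begin{proof}
Write ${\uparrow}v$ and ${\downarrow}v$ for the principal upper and lower sets
of $v$ in $S$. Take a point of $X=Y$ at which $L_v\subset L_w$ only if
$v\preceq w$. Translating it by $G$, we may assume that $e_1$ is a general
vector of $L_v$. Passing to the associated graded subspaces for the flag
$\Lambda_\bullet$ gives a $T$-fixed point of $X$, at which $e_1$ has color
${\uparrow}v$. If instead $\Lambda_{n-1}$ is a general hyperplane containing
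$L_v$, we get a fixed point at which $e_n$ has color
$S\smallsetminus{\downarrow}v$.

Suppose that the statement fails. Then there are $u_i,w_i\in S$
($i\in\mZ/k\mZ$) of one of two kinds. Either $k\geq3$ and they form a crown, or
$k=2$ and $u_1,u_2\preceq w_1,w_2$ with no element lying above both $u_i$ and
below both $w_j$. Put
$$
U={\uparrow}u_1,\qquad U'=\bigcup_{i=2}^k{\uparrow}u_i,\qquad
D=\bigcup_{j=1}^k{\downarrow}w_j.
$$
A direct sum of $2k$ fixed points as above is a fixed point of $X^{(2k)}$ at
which distinct basis vectors have the colors ${\uparrow}u_i$ and
$S\smallsetminus{\downarrow}w_j$. Repeated use of the first part of
Lemma \ref{lem:modular} gives a fixed point with the colors $U$, $U'$ and
$S\smallsetminus D$.

The sets $U\cap D$, $U'\cap D$ and $(U\cup U')\cap D$ are connected. So
$U\cap U'\cap D$ is connected, by Lemma \ref{lem:modular}. On the other hand
this set contains $w_1$ and $w_k$, and in both cases each of its elements lies
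below exactly one of $w_1,w_k$. It is therefore the disjoint union of two
nonempty lower sets, a contradiction.
\end{proof}

\section{The classification.}\label{sec:class}

We return to subvarieties which are only $B$-stable. For a marked lattice
$\calP$, let $Y(\calP)$ be the set of order-preserving families of subspaces
$(L_v)_{v\in\calP}$ with $\dim L_v=d(v)$ which restrict to $\Lambda_\bullet$ on
the distinguished chain.

Suppose that $\calP$ has no crowns and is larger than its distinguished chain.
Then $\calP$ is not a chain, so by Lemma \ref{lem:KR} it has a doubly
irreducible element $v$ outside the distinguished chain. Let $v^-<v<v^+$ be its
covers. Then $\calP'=\calP\smallsetminus\{v\}$ is a marked lattice without
crowns, and
\begin{equation}\label{eq:bundle}
Y(\calP)=\{(y',L_v)\mid y'\in Y(\calP'),\ L_{v^-}\subset L_v\subset L_{v^+}\}.
\end{equation}
By induction, $Y(\calP)$ is a Grassmann tower.

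\begin{proof}[Proof of Theorem \ref{A}]
We have just seen that ii) implies iii), and clearly iii) implies i). Suppose
that $Y$ is smooth. Then
$$
G\cdot(\{\Lambda_\bullet\}\times Y)\simeq G\times_BY
$$
is a smooth $G$-stable subvariety of
$\prod_{i=1}^{n-1}\Gr(i,V)\times\prod_{v\in S}\Gr(d_v,V)$. Its inclusion poset,
with $0$ and $V$ added, is $\calP(Y)$, and its fiber over $\Lambda_\bullet$ is
$Y$. So ii) follows from Theorems \ref{thm:incl} and \ref{thm:crown}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The map is well defined and injective by Theorem \ref{A}. For surjectivity we
show by induction that $\calP(Y(\calP))=\calP$. In a fiber of
\eqref{eq:bundle}, the subspaces $L_v$ have sum $L_{v^+}$ and intersection
$L_{v^-}$. So for $w\neq v$, the inclusion $L_v\subset L_w$ holds identically
if and only if $L_{v^+}\subset L_w$ does, that is, if and only if $v<w$. The
reverse inclusions are treated in the same way.

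In passing from $\calP'$ to $\calP$, the number $h_{ab}$ increases by one if
$d(v^-)<a\leq d(v)<b\leq d(v^+)$, and is unchanged otherwise. The number of
such pairs $(a,b)$ is the dimension of the fiber of \eqref{eq:bundle}. The
product of $(1-q^{b-a+1})/(1-q^{b-a})$ over them is the Gaussian binomial
coefficient which is the Poincar\'e polynomial of that fiber. Both formulas
follow by induction.
\end{proof}

Resolutions of Bott--Samelson type are built by recording additional
subspaces. Theorem \ref{A} gives an obstruction to any construction of this
kind.

\begin{corollary}
Let $Y$ be a $B$-stable subvariety such that $\calP(Y)$ contains a crown. Then
$Y$ is not the projection of a smooth $B$-stable subvariety of a larger product
of Grassmannians of $V$.
\end{corollary}

\begin{proof}
If $Y'$ projects onto $Y$, then $\calP(Y)$ is an induced subposet of
$\calP(Y')$.
\end{proof}

This applies to the variety of triangles in $\mathbb P^2$, whose vertices and
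sides form a crown, and to the variety of tetrahedra in $\mathbb P^3$. Thus
equivariant smooth models of these varieties, such as that of \cite{BGS}, must
involve data other than subspaces of $V$.

\section{Borel orbits of nilpotent elements.}

We use the description of nilpotent elements by $\calO$-lattices, which goes
back to Lusztig \cite{L}. Let $\calO=\mk[[t]]$, $K=\mk((t))$ and
$1\leq r\leq n$. Give $K^r$ a topological basis $e_c$ ($c\in\mZ$) with
$te_c=e_{c-r}$. In this section $\Lambda_i$ denotes the $\calO$-lattice spanned
by the $e_c$ with $c\leq i$, and $V=\Lambda_n/\Lambda_0$. The operator $\eta$
induced by $t$ on $V$ has $r$ Jordan blocks whose sizes differ by at most one.
The $\eta$-stable flags $F_i=L_i/L_0$ correspond to the chains of
$\calO$-lattices
$$
\Lambda_0=L_0\subset L_1\subset\dots\subset L_n=\Lambda_n.
$$

Let $C$ be a subvariety of such flags, stable under the normalizer of
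$\mk\eta$. Put $\wh S=\{0,\dots,n\}\times\mZ$, and for $s=(i,k)$ put
$L_s=t^kL_i$ and $d_s=i-kr$. We call $s$ a \emph{lift} of $i$. Preorder $\wh S$
by the inclusions that hold on $C$. These are the conditions of
Theorem \ref{C}, since for $k\geq0$
\begin{equation}\label{eq:dictionary}
\begin{aligned}
t^kL_j\subset L_i&\iff\eta^kF_j\subset F_i,\\
t^{-k}L_i\subset L_j&\iff\dim(F_j\cap\eta^{-k}F_i)\geq i+kr.
\end{aligned}
\end{equation}
Let $\nu_{ab}$ be the number of connected components of
$\wh S_{ab}=\{s\mid a\leq d_s<b\}$ that contain no lift of $0$ or $n$, and set
$$
\nu(C)=\sum_{a=1}^{r}\ \sum_{b=a+1}^{a+r-1}\nu_{ab}.
$$

\begin{theorem}\label{thm:nil}
We have $\dim C\leq\nu(C)$, with equality if and only if $C$ is smooth. In that
case $C$ is defined by the conditions \eqref{eq:dictionary} which hold on it.
\end{theorem}

\begin{proof}
Let $X\supset C$ be the closed subscheme of the flag variety defined by the
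inclusions that hold on $C$. The Iwahori subgroup fixing all $\Lambda_i$
preserves $C$ and $X$. It acts through a connected solvable group, and its only
fixed point is $z_0=(\Lambda_i)$. So $z_0\in C$, and \eqref{eq:fixed} remains
valid for $X$.

As in \eqref{eq:tangent}, a vector of $T_{z_0}X$ is determined by functions in
the spaces $\calH(\wh S_{ab})$, $a<b$, which vanish on the lifts of $0$ and
$n$. By periodicity we may take $1\leq a\leq r$. The set $\wh S_{a,a+r}$
contains exactly one lift of each $i$, and the lifts of $i$ and $i+1$ are
comparable because $L_i\subset L_{i+1}\subset t^{-1}L_i$. Since all lifts of a
given $i$ are comparable, $\wh S_{ab}$ is connected whenever $b-a\geq r$, and
the corresponding function is zero. Hence $\dim T_{z_0}X\leq\nu(C)$. This
proves the inequality, and shows that in case of equality $C=X$ is smooth.

Conversely, suppose that $C$ is smooth. We construct $\nu(C)$ independent
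tangent vectors at $z_0$. Let $G'$ be the group of $g\in\GL_r(K)$ with
$\det g\in\calO^\times$, let $Z=G'C$, and let $Z_i\subset Z$ be defined by
$L_i=\Lambda_i$. Then $Z_0\cap Z_n=C$. If $i,j$ are adjacent in the cycle
$0,1,\dots,n,0$, then on $Z_i$ the $\calO$-lattice $L_j$ ranges over a
Grassmannian. So $Z_i$ is a homogeneous bundle over it, with fiber
$Z_i\cap Z_j$. Going around the cycle, we see that every $Z_i$ is a smooth
irreducible projective variety.

Fix $a<b<a+r$. Let $Z_{ab}\subset Z$ be defined by
$\Lambda_{a-1}\subset L_s\subset\Lambda_b$ for $s\in\wh S_{ab}$, and by
$L_i=\Lambda_i$ if $i$ has no lift in $\wh S_{ab}$. It is stable under
$M=\GL(\langle e_a,\dots,e_b\rangle)\subset G'$. We claim that
Lemma \ref{lem:levi} holds for $Z_{ab}$.

Put $\lambda(\tau)e_c=\tau^{k_c}e_c$, where $k_{c+1}-k_c$ is $0$ for
$c\in[a,b)+r\mZ$ and $1$ otherwise. Then $\lambda$ normalizes $G'$ and
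$\mk\eta$, so it preserves each $Z_i$. If $i$ has a lift in $\wh S_{ab}$, then
$Z_{ab}\cap Z_i$ is open and closed in $Z_i^\lambda$, and $Z_{ab}$ is an
$M$-homogeneous bundle with this fiber over a Grassmannian. Hence $Z_{ab}$ is
smooth and projective, and it is irreducible by \eqref{eq:fixed}.

Next let $s\not\preceq s'$ in $\wh S_{ab}$, with $d=d_s\leq d'=d_{s'}$ and $s'$
a lift of $j$. Note that $d'-d\leq r-2$. The values of $L_s$ on $Z_j$ form a
closed set, stable under the stabilizer of $\Lambda_{d'}$. One of them is not
contained in $\Lambda_{d'}$. The exponents of its elementary divisors relative
to $\Lambda_{d'}$ form a dominant coweight with sum $d'-d$ and negative last
entry. Every such coweight dominates $(1^{d'-d+1},0,\dots,0,-1)$. Since the
closure order on the affine Grassmannian is the dominance order, $L_s$ also
takes the value $\Lambda_{d-1}+\mk(e_d+e_{d'+1})$. As in Lemma \ref{lem:levi},
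the limit under $\lambda$ of a general point of $Z_j$ is then a point of
$Z_{ab}$ with $L_s\not\subset L_{s'}$. This proves the claim.

By Theorem \ref{thm:incl}, $Z_{ab}$ is defined by the preorder on
$\wh S_{ab}$. So for each connected component $\Gamma$ of $\wh S_{ab}$, it
contains the curve obtained from $z_0$ by applying $1+\tau E_{ba}\in M$ to the
$L_s$ with $s\in\Gamma$ only. If $\Gamma$ contains no lift of $0$ or $n$, this
curve lies in $Z_0\cap Z_n=C$. Its tangent vector is the characteristic
function of $\Gamma$ in $\calH(\wh S_{ab})$. These vectors are independent, so
$\dim C\geq\nu(C)$.
\end{proof}

Now let $\Sigma$ be a nonempty set of pairwise orthogonal positive roots of
$\GL_n$, and let $\eta_\Sigma$ be the sum of the corresponding matrix units.
Every upper triangular nilpotent element of height 2 is $B$-conjugate to some
$\eta_\Sigma$, and
$$
\dim B\eta_\Sigma=\tfrac12\big(\ell(\sigma_{\wh\Sigma})+|\Sigma|\big),
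$$
where $\sigma_{\wh\Sigma}=\prod_{\alpha\in\Sigma}s_{\alpha-\delta}$ is the
associated involution in the affine Weyl group \cite{GMP}. The element
$\eta_\Sigma$ has $r=n-|\Sigma|$ Jordan blocks, of size at most 2. Let
$\nu(\Sigma)$ be the number $\nu$ computed from the conditions
\eqref{eq:dictionary} satisfied by $\eta_\Sigma$ and the standard flag.

\begin{corollary}\label{cor:ht2}
The closure of $B\eta_\Sigma$ in $G\eta_\Sigma$ is smooth if and only if
$$
\frac{\ell(\sigma_{\wh\Sigma})+|\Sigma|}{2}+\binom n2-2r|\Sigma|=\nu(\Sigma).
$$
\end{corollary}

\begin{proof}
Let $C$ be the closure of the orbit of the standard flag under the centralizer
of $\eta_\Sigma$. It is irreducible because the centralizer is connected. It is
stable under the normalizer of $\mk\eta_\Sigma$ because $T$ rescales
$\eta_\Sigma$. The conditions \eqref{eq:dictionary} are closed, so
$\nu(C)=\nu(\Sigma)$.

The variety $C$ and the closure of $B\eta_\Sigma$ have the same preimage in $G$
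under the smooth surjections $g\mapsto g^{-1}B$ and
$g\mapsto g\eta_\Sigma g^{-1}$. Hence one is smooth if and only if the other
is. Since $\dim G\eta_\Sigma=2r|\Sigma|$, the left-hand side of the formula is
$\dim C$. Now apply Theorem \ref{thm:nil}.
\end{proof}

\end{document}
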